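\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\et}{\mathbf e}
\newcommand{\al}{\alpha}
\newcommand{\var}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[H\'enon type $N$-Laplacian Liouville equation]{Non-radial solutions for the H\'enon type $N$-Laplacian Liouville equation above the two-bubble threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

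\begin{abstract}
We consider finite mass solutions of
\[
-\Delta_Nu=|x|^{N\al}e^u,\qquad x\in\R^N,\quad N\ge3.
\]
Dai, Duan, Gui and Li showed that non-radial solutions bifurcate from the radial ones at a discrete set of exponents $\al(k)$, $k\ge2$. We prove that non-radial solutions exist for every $\al>\al_*:=2^{1/(N-1)}-1$, with the single possible exception $(N,\al)=(3,\sqrt3-1)$. The number $\al_*$ lies strictly below $\al(2)$, and for every $\al>\al(2)$ we find $N-2$ inequivalent non-radial solutions. The threshold is sharp among even solutions, which we show to be radial for $0<\al\le\al_*$. For small $\al>0$ we prove that all solutions are radial.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{eq}
-\Delta_Nu=|x|^{N\al}e^u\quad\text{in }\R^N,\qquad\int_{\R^N}|x|^{N\al}e^u\dd x<+\infty,
\end{equation}
where $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. Solutions are weak solutions in $W^{1,N}_{loc}(\R^N)$, and finite mass is part of the definition. The radial solutions are the dilations $U_\al(\lambda x)+N(1+\al)\ln\lambda$ of
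\[
U_\al(x)=\ln\frac{N(1+\al)^N\big(\frac{N^2}{N-1}\big)^{N-1}}{\big(1+|x|^{\frac{N(1+\al)}{N-1}}\big)^N}.
\]

\subsection{Existence of non-radial solutions for $\al>\al_*$}
\subsubsection{Background and main result}
For $N=2$, Prajapat and Tarantello \cite{PT} found all solutions. In that case, for $\al>0$, non-radial solutions exist exactly when $\al$ is an integer. In higher dimensions, Esposito \cite{E1} proved that for $\al=0$ every solution is a translated and dilated copy of $U_0$. Ciraolo, Esposito and Li \cite{CEL} proved that all solutions are radial for $-1<\al<0$. By \cite{E2}, every solution has mass
\begin{equation}\label{mass}
\int_{\R^N}|x|^{N\al}e^u\dd x=(1+\al)^{N-1}M_0,\qquad M_0:=\Big(\frac{N^2}{N-1}\Big)^{N-1}|\mathbb S^{N-1}|.
\end{equation}

For $\al>0$, the linearized operator at $U_\al$ has non-radial kernel precisely at
\[
\al(k)=\sqrt{\frac{k(k+N-2)}{N-1}}-1,\qquad k\ge2,
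\]
see \cite{CEL}. The main theorem of Dai, Duan, Gui and Li \cite{DDGL} gives a continuum of non-radial solutions issuing from $(\al(k),U_{\al(k)})$, and $[\frac N2]$ such continua when $k$ is even. These continua consist of pairs $(\al,u)$, and the theorem does not say which exponents they reach. In particular, it leaves open whether non-radial solutions are confined to a discrete set of exponents, as they are in the plane.

We show that they are not. Put
\[
\al_*:=2^{\frac1{N-1}}-1 .
\]
At this exponent the mass \eqref{mass} equals that of two copies of $U_0$. One has $\al_*=\al(2)$ for $N=2$, but $\al_*<\al(2)$ for $N\ge3$. Let
\[
\cG_l=\mathcal O(l)\times\mathcal O(N-l),\qquad\Gamma_m=C_m\times\mathcal O(N-2),
\]
where $C_m$ is the group of plane rotations of order $m$.

\begin{thm}\label{main}
Let $N\ge3$ and $\al>\al_*$, with $\al\ne\al(2)=\sqrt3-1$ if $N=3$. Then \eqref{eq} has a non-radial solution. More precisely:
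\begin{itemize}
\item[(i)] If $\al>\al(2)$, there is a non-radial $\cG_l$-invariant solution for each $l=1,\dots,N-2$. No two of these $N-2$ solutions are related by a dilation and an orthogonal transformation.
\item[(ii)] If $\al_*<\al<\al(2)$, or if $\al=\al(2)$ and $N\ge4$, there is a non-radial $\Gamma_m$-invariant solution. Here $m=3$ if $(1+\al)^{N-1}=4$, and otherwise $m$ is the largest even integer smaller than $(1+\al)^{N-1}$.
\end{itemize}
\end{thm}

\begin{rem}
By \cite{E2}, these solutions have the mass \eqref{mass} and satisfy $u=-\frac{N^2(1+\al)}{N-1}\ln|x|+O(1)$ and $|\nabla u|=O(|x|^{-1})$ at infinity. Part (i) applies at every $\al(k)$ with $k\ge3$, of either parity. We do not claim that our solutions lie on the continua of \cite{DDGL}.
\end{rem}

\subsubsection{Comparison with known results and the main difficulties}
The closest results concern the critical H\'enon equation $-\Delta u=|x|^\al u^{(N+2+2\al)/(N-2)}$. Gladiali, Grossi and Neves \cite{GGN} proved bifurcation at $\al=2,4,\dots$, and Jiang and Xiong found non-radial solutions at exponents near some of these values (see the account in \cite{L}). Le \cite{L} recently obtained them for every $\al>2$, by minimizing in a cone of monotone functions on the cylinder. Cones with angular monotonicity go back to \cite{BCNW,CM}.

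Theorem \ref{main}(i) is the counterpart of Le's theorem, and we borrow the idea of the angular cone. However, Le controls the two ends of the cylinder through the Kelvin symmetry, which \eqref{eq} lacks for $N\ge3$. Part (ii) needs a different construction, because for $\al<\al(2)$ the radial solution is a local minimizer in the symmetry class. Three further difficulties are the invariance under dilations, the degeneracy of $\Delta_N$ at the maximum point of $U_\al$, and the possible concentration of mass.

\subsubsection{Key ingredients of the proof}
We work on the whole cylinder with a weighted form of the Onofri functional of del Pino and Dolbeault \cite{DD}. In suitable variables $\al$ appears only as the radius $1+\al$ of the cross-section, so the functional is monotone in $\al$. We show that it is coercive modulo dilations, up to a multiple of the angular energy. That error is absent in the cones, which gives (i).

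If $(1+\al)^{N-1}>m$, the functional is unbounded below along $m$ concentrating bubbles. This leads to a mountain pass, as in the work of Struwe and Tarantello \cite{ST} on the torus. Struwe's monotonicity trick controls exactly the angular energy and gives solutions for almost every $\al$. The Pohozaev identity prevents the mass from splitting between distant scales. The quantization theorem of \cite{EL} then lets us reach every $\al$. The degenerate value $\al(2)$ is handled by a dichotomy between minimization and the mountain pass.

\subsection{Classification of solutions for $0<\al\le\al_*$}
Below the threshold we prove the following.

\begin{thm}\label{rigid}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $0<\al\le\al_*$, every solution of \eqref{eq} with $u(-x)=u(x)$ is a dilation of $U_\al$.
\item[(ii)] There is $\var_N>0$ such that, for $0<\al<\var_N$, every solution of \eqref{eq} is a dilation of $U_\al$.
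\end{itemize}
\end{thm}

Part (i) combines the level set argument of \cite{E1} with Viana's solution of the isoperimetric problem in projective space \cite{V}. Wei, Yan and Ye \cite{WYY} used Viana's theorem in a similar way for even functions on the sphere. Part (ii) uses compactness and a balancing identity. For the H\'enon equation, Le \cite{L} proved a result of this kind by such a strategy, under an additional amplitude bound.

\begin{rem}
The solutions in Theorem \ref{main} are even unless $m=3$. Hence $\al_*$ is the exact threshold for symmetry breaking among even solutions. For the existence of non-radial solutions, two cases remain undecided: non-even solutions for $\var_N\le\al\le\al_*$, and the pair $(N,\al)=(3,\sqrt3-1)$.
\end{rem}

Section 2 sets up the variational problem, and Section 3 contains the compactness results. Theorems \ref{main} and \ref{rigid} are proved in Sections 4 and 5.

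\medskip
\noindent{\bfseries Notations.} From now on $N\ge3$ and
\begin{gather*}
n=N-1,\qquad a=1+\al\ge1,\qquad a_2=1+\al(2)=\sqrt{2N/n},\\
q=N/n,\qquad\gamma=Nq=N+q,\qquad\mu=\gamma^n.
\end{gather*}
Unmarked integrals are taken over $\mathcal C=\R\times\Sn$ with respect to $\mathrm dt\dd\sigma$, where $\sigma$ is the uniform probability measure. We write $\bar u(t)$ for the spherical mean of $u$, and
\[
Du=(u_t,a^{-1}\nabla_\theta u),\qquad\et=(1,0),\qquad A(p)=|p|^{N-2}p,\qquad\Sigma_k=(k,k+1)\times\Sn.
\]
Constants $c,C>0$ are uniform for bounded $a$, and $f\sim g$ means $cg\le f\le Cg$. By \emph{local estimates} we mean the $L^\infty$ and $C^{1,\eta}$ estimates of \cite{S,T}.

\section{The problem on the cylinder and the linearized operator}

Write $u(x)=\tilde u(t,\theta)+N\ln a$ with $t=a\ln|x|$ and $\theta=x/|x|$, and drop the tilde. The equation becomes
\begin{equation}\label{cyl}
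\int A(Du)\cdot D\psi=\int e^{u+Nt}\psi\qquad\text{for all test functions }\psi.
\end{equation}
Dilations become the translations $u^s(t,\theta)=u(t+s,\theta)+Ns$, and $U_\al$ becomes
\[
U(t)=\ln(N\mu)-N\ln(1+e^{qt}),
\]
which does not depend on $a$. With $z=e^{qt}/(1+e^{qt})$ we have
\[
P:=-U'=\gamma z,\qquad\rho_0:=e^{U+Nt}=(P^n)'=N(1-z)P^n.
\]

\begin{lem}\label{known}
Let $u$ be a solution, $\rho=e^{u+Nt}$ and $F(\tau)=\int_{\{t<\tau\}}\rho$. Then $\int\rho=\mu$. As $t\to+\infty$, $u+\gamma t=O(1)$ and $Du\to-\gamma\et$. On every cross-section,
\begin{equation}\label{poh}
F=-\int_{\Sn}A(Du)\cdot\et\dd\sigma,\qquad NF=\int_{\Sn}\Big(\rho+|Du|^{N-2}u_t^2-\frac{|Du|^N}N\Big)\dd\sigma .
\end{equation}
If $a>1$, then also
\begin{equation}\label{KW}
\int e^{-t/a}\,\theta\,\rho=0 .
\end{equation}
\end{lem}
\begin{proof}
The mass and the asymptotics are Theorems 1.4 and 1.1 of \cite{E2}, the latter applied to $u(x/|x|^2)$. The identities \eqref{poh} are the divergence theorem and the Pohozaev identity on balls; see \cite[Section 3]{E2}. The Pohozaev identity for a constant vector field also holds for $C^1$ solutions \cite{DMS}. Its boundary terms on $\partial B_R$ are $O(1/R)$, so $\int_{\R^N}\nabla(|x|^{N\al})e^u\dd x=0$. This is \eqref{KW}.
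\end{proof}

For radial $u$, \eqref{poh} reads $F'=NF-\frac nNF^{N/n}$. So the radial solutions are indeed the $U^s$.

\subsection{The functional}
Let $R(p,\xi)=\frac1N|p+\xi|^N-\frac1N|p|^N-A(p)\cdot\xi$. We often use
\begin{equation}\label{R}
R(p,\xi)\sim\big(A(p+\xi)-A(p)\big)\cdot\xi\sim|p|^{N-2}|\xi|^2+|\xi|^N.
\end{equation}
Put
\[
\|\phi\|_H^2=\int P^{N-2}|D\phi|^2,\qquad\|\phi\|=\|D\phi\|_{L^N}+\|\phi\|_H+\Big|\int\rho_0\phi\Big|.
\]
Different values of $a$ give equivalent norms. Let $H=\{\phi\in H^1_{loc}(\mathcal C):\|\phi\|_H<\infty\}$. Let $X$ be the reflexive Banach space $\{\phi\in W^{1,N}_{loc}(\mathcal C):\|\phi\|<\infty\}$, and let $\cX=U+X$. Translations act continuously on $\cX$.

For $\phi\in X$, H\"older's inequality gives $|\bar\phi(t)-\bar\phi(0)|\le|t|^{n/N}\|D\phi\|_{L^N}$. It also gives $\bar\phi=o(|t|^{n/N})$ at both ends and $\bar\phi=o(t^{1/2})$ at $+\infty$. Cut-offs $\chi(t/L)$ and the Poincar\'e inequality on $\Sn$ then show that $C_c^\infty(\mathcal C)$ is dense in $X$.

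Trudinger's inequality on each $\Sigma_k$ shows that
\begin{equation}\label{exp}
\int e^{p|\phi|-\delta|t|}\le C\qquad(p,\delta>0),
\end{equation}
where $C$ depends only on $p$, $\delta$ and a bound for $\|D\phi\|_{L^N}+|\int\rho_0\phi|$. By Rellich's theorem, $\int e^{u+Nt}$ and $\int te^{u+Nt}$ are therefore $C^1$ and weakly sequentially continuous on $\cX$. Their derivatives converge strongly along weakly convergent sequences.

For $u\in\cX$ and $\tau\in\R$ define
\begin{gather*}
E_\tau(u)=\int_{\{t<\tau\}}\frac{|Du|^N}N+\int_{\{t>\tau\}}R(-\gamma\et,Du+\gamma\et),\\
\cE_a(u)=E_\tau(u)+\mu\big(\bar u(\tau)+N\tau\big),\qquad J_a(u)=\cE_a(u)-\mu\ln\int e^{u+Nt}.
\end{gather*}
Since $R(-\gamma\et,Du+\gamma\et)=\frac1N|Du|^N+\mu(u_t+N)$, the value $\cE_a(u)$ does not depend on $\tau$. Consequently
\[
\cE_a(u^s)=\cE_a(u),\qquad J_a(u^s+c)=J_a(u)\qquad(s,c\in\R).
\]
The functional $\cE_a$ is convex and $C^1$, and $\cE_a$, $\cE_a'$ are continuous in $(a,u)$. Taking $\tau$ large, we see that $\cE_a'(u)\psi=\int A(Du)\cdot D\psi$ whenever $\psi\in X$ vanishes for large $t$. By density,
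\begin{equation}\label{expand}
\cE_a(U+\phi)=\cE_a(U)+\int\rho_0\phi+\int R(DU,D\phi).
\end{equation}
All radial solutions have the same energy $J_0:=J_a(U)$, which is independent of $a$. We write $\rho_u=\mu e^{u+Nt}/\int e^{u+Nt}$, so that $J_a'(u)\psi=\cE_a'(u)\psi-\int\rho_u\psi$.

\begin{lem}\label{basic}
\textup{(i)} The solutions are exactly the critical points of $J_a$ in $\cX$ with $\int e^{u+Nt}=\mu$.

\textup{(ii)} If $a_j\to a$, $u_j\rightharpoonup u$ in $\cX$ and $\cE_{a_j}'(u_j)(u_j-u)\to0$, then $u_j\to u$ in $\cX$.

\textup{(iii)} If $\phi_j\rightharpoonup0$ in $X$ and $\limsup J_a(U+\phi_j)\le J_0$, then $\phi_j\to0$ in $X$.
\end{lem}
\begin{proof}
(i) In the variable $x$, we have $\cX\subset W^{1,N}_{loc}(\R^N)$ and $C^1_c(\R^N)\subset X$. So such a critical point is a solution. Conversely, if $u$ is a solution, then $\phi=u-U$ and $D\phi$ are bounded by Lemma \ref{known}. Test the difference of the equations for $u$ and $U$ with cut-offs of $\phi$. This gives $\int(A(Du)-A(DU))\cdot D\phi<\infty$, so $\phi\in X$ by \eqref{R}. Criticality follows by density.

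(ii) We have $(\cE_{a_j}'(u_j)-\cE_{a_j}'(u))(u_j-u)\to0$. By \eqref{R},
\[
\int|Du|^{N-2}|D(u_j-u)|^2+\int|D(u_j-u)|^N\to0 .
\]
Now use $P^{N-2}\le C|Du|^{N-2}+C|D(u-U)|^{N-2}$ and H\"older's inequality.

(iii) By \eqref{expand} and weak continuity, $\int R(DU,D\phi_j)\to0$. Apply \eqref{R}.
\end{proof}

For $1\le l\le N-2$ write $\theta=(\theta',\theta'')\in\R^l\times\R^{N-l}$. Let $\cK_l$ be the set of $u\in\cX$ that depend only on $(t,|\theta'|)$ and are nonincreasing in $|\theta'|$. It is closed and convex.

\begin{prop}\label{coer}
Let $u\in\cX$, and let $\tau$ be a maximum point of $\bar u(t)+Nt$. Then
\begin{equation}\label{coereq}
J_a(u)\ge\frac12E_\tau(u)-C-C\int|\nabla_\theta u|^N .
\end{equation}
The last term can be omitted if $u\in\cK_l$, or if $N\ge4$ and $u$ is $\cG_2$-invariant.
\end{prop}
\begin{proof}
The function $y(t)=\bar u(t)+Nt$ tends to $-\infty$ at both ends. By invariance we may assume $\tau=0$ and $y(0)=0$. Put $E=E_0(u)$. By \eqref{R}, $\int|D(u+\gamma t_+)|^N\le CE$. Hence, for $k\in\mathbb Z$,
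\[
\int_{\Sigma_k}|Du|^N\le C(1+E),\qquad y(k)\le\min\big\{0,\,-q|k|+C|k|^{n/N}E^{1/N}\big\}.
\]
In particular $y(k)\le-q|k|/2$ for $|k|\ge CE$, so $\sum_ke^{y(k)}\le C(1+E)$. Therefore
\[
\int e^{u+Nt}\le C(1+E)\sup_k\int_{\Sigma_k}e^{u-\bar u(k)} .
\]
It thus suffices to prove, for every $\var>0$ and $u\in W^{1,N}(\Sigma_0)$, that
\begin{equation}\label{MT}
\ln\int_{\Sigma_0}e^{u-\bar u(0)}\le\var\int_{\Sigma_0}|Du|^N+C_\var+C_\var\int_{\Sigma_0}|\nabla_\theta u|^N .
\end{equation}
Cut $\Sigma_0$ into $h$ slabs of thickness $1/h$, stretch each onto $\Sigma_0$, and apply Trudinger's inequality. We get
\[
\ln\int_{\Sigma_0}e^u\le\max_{[0,1]}\bar u+C+Ch^{-n}\int_{\Sigma_0}|u_t|^N+Ch\int_{\Sigma_0}|\nabla_\theta u|^N.
\]
Since $\max_{[0,1]}\bar u-\bar u(0)\le\|u_t\|_{L^N(\Sigma_0)}$, \eqref{MT} follows for $h$ large.

Now let $u$ be $\cG_l$-invariant. On $\Sigma_0\cap\{|\theta''|\ge\frac12\}$ it is a $W^{1,N}$ function of the $l+1<N$ variables $(t,\theta')$. By the Morrey and Poincar\'e inequalities, $u-\bar u(0)\le C\|Du\|_{L^N(\Sigma_0)}$ there. If $u\in\cK_l$, monotonicity extends this bound to all of $\Sigma_0$. If $l=2$ and $N\ge4$, it extends by exchanging the roles of $\theta'$ and $\theta''$. In both cases \eqref{MT} holds without its last term.
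\end{proof}

By \eqref{R}, a bound on $E_\tau(u)$ is a bound on $u^\tau$ in $\cX$ modulo constants.

\subsection{The second variation}
For $\phi\in H$ let
\[
\cQ_a(\phi)=\int P^{N-2}\big(n\phi_t^2+a^{-2}|\nabla_\theta\phi|^2\big)-\int\rho_0\phi^2 .
\]
This form is diagonal with respect to spherical harmonics. The functions $Z=N-P$ and $g=e^{-t}P$ are the profiles of the kernel elements found in \cite{CEL,DDGL}.

\begin{lem}\label{spec}
\textup{(i)} The space $\{\phi\in H:\int\rho_0\phi=0\}$ embeds compactly in $L^2(\rho_0)$.

\textup{(ii)} If $f=f(t)\in H$ and $\int\rho_0f=0$, then $\cQ_a(f)\ge0$, with equality only for $f\in\R Z$.

\textup{(iii)} Let $Y$ be a spherical harmonic of degree $k\ge1$ with $\int_{\Sn}Y^2\dd\sigma=1$. If $f(t)Y\in H$, then
\[
\cQ_a(fY)=n\int P^{N-2}g^2\big|(f/g)'\big|^2+\Big(\frac{k(k+N-2)}{a^2}-n\Big)\int P^{N-2}f^2 .
\]
\end{lem}
\begin{proof}
(i) We have $|\bar\phi(t)-\bar\phi(0)|^2\le\|\phi\|_H^2\,|\int_0^tP^{2-N}|$, and $\rho_0(t)|\int_0^tP^{2-N}|$ is integrable. Also $\int P^{N-2}(\phi-\bar\phi)^2\le C\|\phi\|_H^2$, and $\rho_0P^{2-N}\to0$ at both ends. So the tails are uniformly small, and Rellich's theorem applies.

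(ii) In the variable $z$,
\[
\cQ_a(f)=N\gamma^{n-1}\int_0^1\big(z^n(1-z)f_z^2-Nz^{n-1}f^2\big)\dd z .
\]
The eigenfunctions of $-z^{1-n}\partial_z\big(z^n(1-z)\partial_z\big)$ are Jacobi polynomials, with eigenvalues $i(i+n)$, $i\ge0$. The first nonzero eigenvalue is $N$, with eigenfunction $Z$.

(iii) From $z'=qz(1-z)$ one computes $-n(P^{N-2}g')'-\rho_0g=-nP^{N-2}g$. For compactly supported $f$, multiply by $f^2/g$ and integrate by parts. The general case follows by cutting off, since $g'/g$ is bounded and $\int P^{N-2}(f'^2+f^2)<\infty$.
\end{proof}

\section{Crucial estimates for sequences of solutions}

In this section $a_j\to a$, and $Du_j$ is computed with the parameter $a_j$. We use the following result of Aguilar Crespo and Peral \cite{AP} and Esposito and Lucia \cite[Theorem 1.2]{EL}.

\begin{thm}[\cite{AP,EL}]\label{quant}
Let $-\Delta_Nv_j=h_je^{v_j}$ in a bounded domain $\Omega$. Suppose that $\int_\Omega e^{v_j}\le C$, and that the $h_j$ are continuous, satisfy $c\le h_j\le C$, and converge locally uniformly. Along a subsequence, one of the following holds:
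\begin{itemize}
\item[(1)] $v_j$ is locally bounded;
\item[(2)] $v_j\to-\infty$ locally uniformly;
\item[(3)] $h_je^{v_j}$ converges weakly to a nonzero finite sum of Dirac masses with weights in $M_0\mathbb N$.
\end{itemize}
\end{thm}

We apply it on annuli, with $h_j=|x|^{N\al_j}$. On the cylinder the quantum $M_0$ becomes $\mu a^{-n}$. For solutions $u_j$, let $\rho_j$ and $F_j$ be as in Lemma \ref{known}.

\begin{lem}\label{neck}
Let $u_j$ be solutions with $\rho_j\to0$ in $L^1_{loc}(\mathcal C)$. Along a subsequence, $Du_j\to-\kappa\et$ locally uniformly and $F_j(0)\to\kappa^n$, where $\kappa\in\{0,\gamma\}$.
\end{lem}
\begin{proof}
By Theorem \ref{quant}, $\rho_j\to0$ locally uniformly. Fix a slab $\Sigma$ of thickness $3$, and let $d_j$ be a median of $u_j$ on $\Sigma$. For $k>0$, the test function $\min\{(u_j-d_j+k)_+,2k\}$ gives
\[
\int_{\{|u_j-d_j|<k\}}|Du_j|^N\le2k\mu .
\]
Apply the Sobolev--Poincar\'e inequality to the truncation of $u_j-d_j$ at $\pm k$. It yields $|\Sigma\cap\{|u_j-d_j|\ge k\}|\le C_pk^{-pn/N}$ for every $p<\infty$, so $\|u_j-d_j\|_{L^N(\Sigma)}\le C$. For large $j$, local estimates bound $Du_j$ in $C^{0,\eta}$ on the middle third of $\Sigma$, by a constant independent of $\Sigma$.

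Hence a subsequence of $u_j-\bar u_j(0)$ converges in $C^1_{loc}$ to a function $v$ such that $Dv$ is bounded on $\mathcal C$ and $A(Dv)$ is divergence free. The flux $-\int_{\Sn}A(Dv)\cdot\et\dd\sigma$ is the constant $\lim F_j(0)$, which we write as $\kappa^n$ with $\kappa\ge0$.

Put $w=v+\kappa t$ and $\Xi=A(Dv)-A(-\kappa\et)$. The field $\Xi$ is bounded and divergence free, and has zero flux. Thus
\begin{align*}
c\int_{\{T_1<t<T_2\}}|Dw|^N&\le\int_{\{T_1<t<T_2\}}\Xi\cdot Dw=\Big[\int_{\Sn}(w-\bar w)\,\Xi\cdot\et\dd\sigma\Big]_{T_1}^{T_2}\\
&\le C\sum_{i=1,2}\|Dw(T_i,\cdot)\|_{L^N(\Sn)} .
\end{align*}
The right side is bounded, so $Dw\in L^N(\mathcal C)$. It then tends to zero along suitable sequences $T_1\to-\infty$ and $T_2\to+\infty$, so $Dw=0$. Passing to the limit in \eqref{poh} gives $N\kappa^n=\frac nN\kappa^N$, that is, $\kappa\in\{0,\gamma\}$.
\end{proof}

\begin{prop}\label{comp}
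Let $u_j$ be solutions, translated so that $F_j(0)=\mu/2$. Along a subsequence, there is $L>0$ such that
\begin{equation}\label{tail}
\rho_j\le Ce^{2t}\quad\text{for }t\le-L,\qquad\rho_j\le Ce^{-t/2}\quad\text{for }t\ge L,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] $u_j$ converges in $\cX$ to a solution with parameter $a$;
\item[(b)] $\rho_j\rightharpoonup\mu a^{-n}\sum_ik_i\delta_{p_i}$, where $p_i\in\mathcal C$ and the $k_i$ are positive integers with $\sum_ik_i=a^n$.
\end{itemize}
\end{prop}
\begin{proof}
By Helly's theorem we may assume that $F_j\to F_\infty$ pointwise. Choose $t_j\to+\infty$ so slowly that $F_j(t_j/2)$ and $F_j(2t_j)$ both tend to $F_\infty(+\infty)$. Lemma \ref{neck}, applied to $u_j^{t_j}$, gives $F_\infty(+\infty)\in\{0,\mu\}$. As $F_\infty(0)=\mu/2$, we get $F_\infty(+\infty)=\mu$. In the same way $F_\infty(-\infty)=0$. So no mass escapes to the ends.

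Lemma \ref{neck} now applies to $u_j^{t_j}$ for arbitrary $t_j\to\pm\infty$ and along any subsequence, with $\kappa=\gamma$ at $+\infty$ and $\kappa=0$ at $-\infty$. Hence there is $L$ such that, for large $j$,
\[
|Du_j|\le\tfrac12\quad\text{for }t\le-L,\qquad|Du_j+\gamma\et|\le\tfrac12\quad\text{for }t\ge L .
\]
Together with $\int\rho_j=\mu$, this gives \eqref{tail}.

Apply Theorem \ref{quant} on an exhaustion of $\mathcal C$. By \eqref{tail}, either (b) holds or $u_j$ is locally bounded. In the latter case we may assume that $u_j\to u$ in $C^1_{loc}$, and we have $|u_j-U|\le C(1+|t|)$. Then
\[
\big(\cE_{a_j}'(u_j)-\cE_{a_j}'(U)\big)(u_j-U)=\int(\rho_j-\rho_0)(u_j-U)\le C,
\]
so $u_j\rightharpoonup u$ in $\cX$. By dominated convergence, $\cE_{a_j}'(u_j)(u_j-u)=\int\rho_j(u_j-u)\to0$. Lemma \ref{basic} gives (a).
\end{proof}

The next result compares a function near $U$ with a rotated copy of itself. The delicate region is $t\to-\infty$, where the operator degenerates.

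\begin{prop}\label{lin}
Let $u_j\to U$ in $\cX$, and suppose that
\[
\cE_{a_j}'(u_j)\psi=\int\big(e^{u_j+Nt}+f_j\big)\psi\qquad(\psi\in X),
\]
where the $f_j$ are uniformly bounded and supported in $\{|t|\le1\}$. Let $T_j\in\mathcal O(N)$ satisfy $f_j\circ T_j=f_j$ and $v_j:=u_j\circ T_j\ne u_j$. Put $c_j=\int_0^1e^{su_j+(1-s)v_j+Nt}\dd s$, and let $w_j$ be a multiple of $u_j-v_j$ with $\int c_jw_j^2=1$.

Then, along a subsequence, $\sqrt{c_j}\,w_j\to\sqrt{\rho_0}\,w$ in $L^2(\mathcal C)$, where $0\ne w\in H$ and $\bar w=0$. Moreover $\cQ_a$ vanishes on each spherical harmonic component of $w$.
\end{prop}
\begin{proof}
By \eqref{exp}, the right-hand sides are bounded in $L^p(\Sigma_k)$ for each $p$, uniformly in $j$ and $k$. Since $\|D(u_j-U)\|_{L^N}\to0$, local estimates show that $D(u_j-U)\to0$ uniformly on $\mathcal C$. The same estimates near $x=0$ show that $u_j-U\to0$ uniformly on $\{t\le0\}$. The same holds for $v_j$. Thus $c_j\to\rho_0$ locally uniformly and, for large $j$,
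\begin{equation}\label{cj}
c_j\sim e^{u_j+Nt}\sim e^{Nt}\quad\text{for }t\le0,\qquad c_j\le Ce^{-t/2}\quad\text{for }t\ge0 .
\end{equation}
Subtract the equations for $u_j$ and $v_j$, and test with $w_j$. By \eqref{R},
\begin{equation}\label{wj}
\int|Du_j|^{N-2}|Dw_j|^2\le C .
\end{equation}
Note also that $\bar w_j=0$. So a subsequence converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ to some $w\in H$ with $\bar w=0$. This $w$ solves the linearized equation at $U$. Testing with cut-offs of a component of $w$ shows that $\cQ_a$ vanishes on that component.

It remains to show that $c_jw_j^2$ has uniformly small tails. On $\{t>0\}$ we have $|Du_j|\ge c$, so $\int_{\{t>0\}}w_j^2\le C$ by \eqref{wj} and the Poincar\'e inequality on $\Sn$. With \eqref{cj}, this controls the right tail.

Fix $L\ge2$. Let $\chi(t)$ be a cut-off equal to $1$ for $t\le-L$ and to $0$ for $t\ge1-L$, with $|\chi'|\le2$. Put
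\[
\xi=\chi w_j,\qquad h=u_j-U(-\infty)+2Ne^{q(1-L)} .
\]
For large $j$ we have $h\sim e^{-qL}$ on $\{t\le1-L\}$, with constants independent of $L$. Testing the equation for $u_j$ with $\xi^2/h$ gives
\begin{align*}
\int e^{u_j+Nt}\frac{\xi^2}h&=\int|Du_j|^{N-2}\Big(2\frac\xi hDu_j\cdot D\xi-\frac{\xi^2}{h^2}|Du_j|^2\Big)\\
&\le\int|Du_j|^{N-2}|D\xi|^2 .
\end{align*}
On $\Sigma_{-L}$ we have $|Du_j|\sim e^{-qL}$ for large $j$. So \eqref{wj} and the Poincar\'e inequality on $\Sn$ bound the last integral independently of $L$. Hence $\limsup_j\int_{\{t<-L\}}c_jw_j^2\le Ce^{-qL}$.
\end{proof}

\section{The existence result: proof of Theorem \ref{main}}

\subsection{Minimizers for $\al>\al(2)$}

\begin{prop}\label{min}
For $1\le l\le N-2$, $J_a$ attains its infimum on $\cK_l$ at a solution. If $N\ge4$, the same holds on the set of all $\cG_2$-invariant elements of $\cX$.
\end{prop}
\begin{proof}
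By Proposition \ref{coer}, a minimizing sequence is bounded after translations and the addition of constants. By weak lower semicontinuity there is a minimizer $u$, which we normalize by $\int e^{u+Nt}=\mu$. In the $\cG_2$-invariant class, averaging test functions over the group shows that $u$ is a critical point.

Let $u$ minimize on $\cK_l$. By \eqref{expand}, the functional $\Phi(v)=\cE_a(v)-\int\rho_uv$ is strictly convex and coercive on $\cX$ modulo constants. Its minimizer $v$ satisfies $\cE_a'(v)\psi=\int\rho_u\psi$. It is $\cG_l$-invariant by uniqueness, and of class $C^1$ by local estimates.

We claim that $v\in\cK_l$. Let $0\le\vartheta_1<\vartheta_2\le\pi/2$, and let $T$ be the reflection exchanging the two points $(\sin\vartheta_i,0,\dots,0,\cos\vartheta_i)$. On the open set $\Omega=\{|\theta'|>|(T\theta)'|\}\subset\mathcal C$ we have $\rho_u\le\rho_u\circ T$, and on $\partial\Omega$ we have $v=v\circ T$. So $\psi=(v-v\circ T)_+\mathbf 1_\Omega$ belongs to $X$, and
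\[
\int\big(A(Dv)-A(D(v\circ T))\big)\cdot D\psi=\int(\rho_u-\rho_u\circ T)\psi\le0 .
\]
By \eqref{R}, $\psi=0$. Thus the value of $v$ at $|\theta'|=\sin\vartheta_2$ is at most its value at $|\theta'|=\sin\vartheta_1$, which proves the claim.

By minimality and Jensen's inequality, $0\le J_a(v)-J_a(u)\le\Phi(v)-\Phi(u)$. So $u$ also minimizes $\Phi$, which means that $J_a'(u)=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Let $a>a_2$. The function $Y_l=\frac lN-|\theta'|^2$ is a spherical harmonic of degree two, and $U+sgY_l\in\cK_l$ for $s\ge0$. By \eqref{expand} and dominated convergence,
\[
J_a(U+sgY_l)=J_0+\frac{s^2}2\cQ_a(gY_l)+o(s^2).
\]
By Lemma \ref{spec}(iii), $\cQ_a(gY_l)<0$. So the solution $u_l\in\cK_l$ given by Proposition \ref{min} has $J_a(u_l)<J_0$ and is not radial.

The matrix $\int\theta\otimes\theta\,\rho_{u_l}$ is unchanged by dilations. It has trace $\mu$ and the form $\operatorname{diag}(\lambda'I_l,\lambda''I_{N-l})$. Since $u_l$ is non-radial and nonincreasing in $|\theta'|$, Chebyshev's integral inequality gives $l\lambda'=\int|\theta'|^2\rho_{u_l}<l\mu/N$. Hence $\lambda'<\lambda''$, and $l$ is the multiplicity of the least eigenvalue. This distinguishes the $N-2$ solutions. \qed

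\subsection{The mountain pass for $\al_*<\al\le\al(2)$}
Fix $a$ and $m$ as in Theorem \ref{main}(ii). Then
\begin{equation}\label{m}
2\le m<a^n<2m .
\end{equation}
If $N=3$, then $a^n<3$ and $m=2$. If $a=a_2$, then $N\ge4$ and $a^n=(2N/n)^{n/2}>4$, so $m\ge4$. We need three facts about $\Gamma_m$.
\begin{itemize}
\item Every finite orbit on $\Sn$ has cardinality divisible by $m$. Indeed, for $N\ge4$ such an orbit lies in the $(\theta_1,\theta_2)$-plane, and for $N=3$ the group $\Gamma_2$ contains $-\mathrm{Id}$.
\item There is no invariant spherical harmonic of degree one.
\item If $m\ge3$, the invariant harmonics of degree two are the multiples of $Y_2=\frac2N-\theta_1^2-\theta_2^2$.
\end{itemize}

We argue by contradiction, and assume in the rest of this section that
\begin{equation}\label{contra}
\text{every $\Gamma_m$-invariant solution with parameter $a$ is radial.}
\end{equation}
Let $X_m$ be the space of $\Gamma_m$-invariant $\phi\in X$ with $\int\rho_0\phi=0$. If a functional is invariant under $\Gamma_m$ and under adding constants, its critical points on $U+X_m$ are critical on $\cX$.

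Choose $\chi_1,\chi_2\in C_c^\infty(-1,1)$ with $\int\chi_1=0$, $\int\chi_1Z\ne0$ and $\int\chi_2g\ne0$. Put
\[
\ell_1(\phi)=\int\chi_1\phi,\qquad\ell_2(\phi)=\int\chi_2Y_2\phi .
\]
Let $\ell=\ell_1$ if $a<a_2$, and $\ell=(\ell_1,\ell_2)$ if $a=a_2$. By Lemma \ref{spec}, every $\Gamma_m$-invariant $\psi\in H\setminus\{0\}$ satisfies
\begin{equation}\label{pos}
\int\rho_0\psi=0,\quad\ell(\psi)=0\qquad\Longrightarrow\qquad\cQ_a(\psi)>0 .
\end{equation}
The form $\cQ_a$ does not control the norm of $X$. We pass from \eqref{pos} to local minimality by compactness, in the spirit of \cite{FZ}.

\begin{lem}\label{slice}
There is $\delta_0>0$ such that $J_a(U+\phi)>J_0$ for all $\phi\in X_m$ with $\ell(\phi)=0$ and $0<\|\phi\|\le\delta_0$.
\end{lem}
\begin{proof}
Suppose that a sequence $\phi_j\to0$ violates this. Put $\var_j^2=\|\phi_j\|_H^2+\|D\phi_j\|_{L^N}^N$. For every $\eta>0$,
\[
|e^s-1-s-s^2/2|\le\eta s^2+C_\eta|s|^{N+1}e^{|s|} .
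\]
By Lemma \ref{spec}(i), $\int\rho_0\phi_j^2\le C\var_j^2$. By \eqref{exp}, $\int\rho_0|\phi_j|^{N+1}e^{|\phi_j|}\le C\|D\phi_j\|_{L^N}^{N+1}=o(\var_j^2)$. From \eqref{R}, \eqref{expand} and $\ln(1+s)\le s$ we obtain
\begin{equation}\label{second}
c\var_j^2\le\int R(DU,D\phi_j)\le\int\rho_0(e^{\phi_j}-1)=\frac12\int\rho_0\phi_j^2+o(\var_j^2).
\end{equation}
Along a subsequence, $\phi_j/\var_j\to\psi$ weakly in $H$ and strongly in $L^2(\rho_0)$, and $D\phi_j\to0$ almost everywhere. By \eqref{second}, $\psi\ne0$.

On any bounded set where $D\phi_j\to0$ uniformly, Taylor's formula gives
\[
R(DU,D\phi_j)\ge\big(\tfrac12-o(1)\big)P^{N-2}\big(n(\partial_t\phi_j)^2+a^{-2}|\nabla_\theta\phi_j|^2\big).
\]
By Egorov's theorem such sets exhaust $\mathcal C$ up to a null set. Weak lower semicontinuity and \eqref{second} then give $\cQ_a(\psi)\le0$, contrary to \eqref{pos}.
\end{proof}

\begin{lem}\label{local}
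Under \eqref{contra}, $J_a\ge J_0$ in a neighborhood of $U$ in $U+X_m$.
\end{lem}
\begin{proof}
Let $a<a_2$. The function $s\mapsto\ell_1(U^s-U)$ has derivative $\int\chi_1Z\ne0$ at $s=0$. So every $u$ near $U$ has a translate $u^s$, also near $U$, with $\ell_1(u^s-U)=0$. Apply Lemma \ref{slice} after adding a constant.

Let $a=a_2$, and suppose that $\tilde\phi_j\to0$ in $X_m$ with $J_a(U+\tilde\phi_j)<J_0$. Let $\phi_j$ minimize $J_a(U+\cdot)$ on the weakly compact set
\[
\{\phi\in X_m:\ \|\phi\|\le\delta_0,\ \ell(\phi)=\ell(\tilde\phi_j)\} .
\]
Then $J_a(U+\phi_j)<J_0$. By Lemma \ref{slice}, $\phi_j\rightharpoonup0$. By Lemma \ref{basic}(iii), $\phi_j\to0$. So the norm constraint is inactive for large $j$, and
\[
J_a'(U+\phi_j)=\lambda_{1,j}\ell_1+\lambda_{2,j}\ell_2,\qquad\lambda_{i,j}\to0 .
\]
By invariance this holds on all of $X$. Let $u_j$ be $U+\phi_j$ plus the constant that makes its mass $\mu$. Then $u_j\to U$, and $u_j$ satisfies the equation in Proposition \ref{lin} with $f_j=\lambda_{1,j}\chi_1+\lambda_{2,j}\chi_2Y_2$.

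Since $\Gamma_m\subset\cG_2$, Proposition \ref{min} and \eqref{contra} show that $J_a\ge J_0$ on all $\cG_2$-invariant functions. So $u_j$ is not $\cG_2$-invariant, and there is a rotation $T_j$ of the $(\theta_1,\theta_2)$-plane with $u_j\circ T_j\ne u_j$. Proposition \ref{lin} produces $w\ne0$. This $w$ is $\Gamma_m$-invariant, because $T_j$ commutes with $\Gamma_m$. By Lemma \ref{spec}(iii), $w$ is a multiple of $gY_2$, hence invariant under the rotations of that plane. But each $w_j$ has average zero over these rotations, so $w=0$. This is a contradiction.
\end{proof}

To remove the translation invariance, define
\[
\beta(u)=\frac1\mu\int t\,(\rho_u-\rho_0),\qquad I_b(u)=J_b(u)+\beta(u)^2 .
\]
Here $b$ is a variable value of the parameter, and $\beta(u^s+c)=\beta(u)-s$.

\begin{lem}\label{geom}
Under \eqref{contra}, there are $\delta>0$ and $u_1\in U+X_m$ such that
\[
\|u_1-U\|>\delta,\qquad I_a(u_1)<J_0<\inf\{I_a(U+\phi):\phi\in X_m,\ \|\phi\|=\delta\} .
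\]
\end{lem}
\begin{proof}
By Lemma \ref{local}, choose $\delta$ so that $J_a(U+\phi)\ge J_0$ for $\phi\in X_m$ with $\|\phi\|\le2\delta$. Suppose that $\|\phi\|\le\delta$ and $I_a(U+\phi)\le J_0$. Then $U+\phi$ is a local minimizer of $J_a$ and $\beta(U+\phi)=0$. By \eqref{contra}, $U+\phi=U^s+c$, and so $\phi=0$. If the infimum were $J_0$, a minimizing sequence would therefore tend weakly to $0$. By Lemma \ref{basic}(iii) it would tend strongly to $0$, which is impossible.

Let $d$ be the distance, in the metric $\mathrm dt^2+a^2g_{\Sn}$, to the $m$ points of the orbit of $(0,e_1)$. For a small fixed $r_0>0$ put $\psi_L=\gamma\min\{L,\ln_+(r_0/d)\}$. Our measure is the Riemannian volume divided by $a^n|\Sn|$. Hence, as $L\to\infty$,
\[
\frac1N\int|D\psi_L|^N=\frac m{a^n}\mu qL+O(1),\qquad\ln\int\rho_0e^{\psi_L}\ge(\gamma-N)L-C=qL-C .
\]
The quantities $\int|D\psi_L|^n$, $\int\rho_0\psi_L$ and $\beta(U+\psi_L)$ stay bounded. By \eqref{expand} and \eqref{m},
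\[
I_a(U+\psi_L)\le\mu q\,(ma^{-n}-1)L+C\to-\infty .
\]
Take $u_1=U+\psi_L-\mu^{-1}\int\rho_0\psi_L$ with $L$ large.
\end{proof}

\begin{lem}\label{beta}
Every critical point $u$ of $I_b$ has $\beta(u)=0$, and so is a critical point of $J_b$.
\end{lem}
\begin{proof}
Let $t_u=\mu^{-1}\int t\rho_u$. Then $\cE_b'(u)\psi=\int f\psi$ with $f=\rho_u\big(1-2\mu^{-1}\beta(u)(t-t_u)\big)$. By convexity and invariance,
\[
\int f(u^s-u)\le\cE_b(u^s)-\cE_b(u)=0\qquad\text{for all }s .
\]
By \eqref{exp} the left side is differentiable at $s=0$, so $\int f(u_t+N)=0$. Since $\rho_u(u_t+N)=\partial_t\rho_u$, an integration by parts shows that this integral equals $2\beta(u)$.
\end{proof}

We use the monotonicity trick in the following form, a special case of the theorem of Jeanjean and Toland.

\begin{thm}[\cite{JT}]\label{JT}
Let $I_b$, for $b$ in a compact interval, be $C^1$ functionals on a Banach space, nonincreasing in $b$. Let $c(b)$ be the min-max value of $I_b$ over paths joining two fixed points, and assume that $c(b)$ exceeds the values of $I_b$ at both points. Assume also that a sequence $u_j$ is bounded whenever $b_j\uparrow b$ strictly and
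\[
-I_b(u_j),\qquad I_{b_j}(u_j),\qquad\frac{I_{b_j}(u_j)-I_b(u_j)}{b-b_j}
\]
are bounded above. Then, for almost every $b$, $I_b$ has a bounded Palais--Smale sequence at the level $c(b)$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{main}(ii).}
For $b'<b$, the convexity of $s\mapsto s^{N/2}$ gives
\begin{equation}\label{mono}
I_{b'}(u)-I_b(u)\ge\frac{(b')^{-N}-b^{-N}}N\int|\nabla_\theta u|^N\ge c\,(b-b')\int|\nabla_\theta u|^N .
\end{equation}
Choose $\var\in(0,a-1)$ with $I_{a-\var}(u_1)<J_0$. For $b\in[a-\var,a]$ let $c(b)$ be the min-max value of $I_b$ over paths from $U$ to $u_1$ in $U+X_m$. By Lemma \ref{geom} and \eqref{mono},
\[
c(b)\ge c(a)>J_0=\max\{I_b(U),I_b(u_1)\} .
\]

Let $b_j,u_j$ be as in Theorem \ref{JT}. By \eqref{mono}, $\int|\nabla_\theta u_j|^N$ is bounded. Let $\tau_j$ be given by Proposition \ref{coer}. By \eqref{coereq} and the bound on $I_{b_j}(u_j)$, both $E_{\tau_j}(u_j)$ and $\beta(u_j)$ are bounded. Then $u_j^{\tau_j}$ is bounded modulo constants, so $\beta(u_j^{\tau_j})=\beta(u_j)-\tau_j$ is bounded. Hence $\tau_j$ is bounded, and $u_j$ is bounded in $U+X_m$. Thus Theorem \ref{JT} applies.

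By Lemma \ref{basic}(ii), bounded Palais--Smale sequences have convergent subsequences. With Lemma \ref{beta}, we obtain $a_j\uparrow a$ and $\Gamma_m$-invariant solutions $u_j$ with parameters $a_j$ such that
\[
J_{a_j}(u_j)=c(a_j)\ge c(a)>J_0 .
\]
Apply Proposition \ref{comp} to translates of $u_j$. In case (b) the limit measure is $\Gamma_m$-invariant, so $a^n=\sum k_i$ is a multiple of $m$. This contradicts \eqref{m}. So case (a) holds, and the limit is a $\Gamma_m$-invariant solution with $J_a>J_0$. It is not radial, contrary to \eqref{contra}. \qed

\section{The classification of solutions for $0<\al\le\al_*$}

\subsection{Even solutions}
For $B\subset\Sn$, let $p(B)$ be its perimeter divided by $|\Sn|$. Let $\cI(v)$ be the value of $p$ on a cap of $\sigma$-measure $v$.

Viana \cite[Corollary 1.3]{V} proved that the isoperimetric regions of $\mathbb{RP}^n$ are tubular neighborhoods of projective subspaces; for $n=2$ this is classical. A strict comparison of the profiles of $\mathbb{RP}^n$ and $\Sn$ was deduced from this in \cite[Section 2]{WYY}. We claim no novelty for the next lemma, but include a proof of the form we need.

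\begin{lem}\label{sphere}
If $B=-B\subset\Sn$ and $0<v=\sigma(B)<1$, then $p(B)>2^{1/n}\cI(v)$.
\end{lem}
\begin{proof}
By Viana's theorem we may assume that $B=\{|\theta'|<\sin\vartheta\}$, where $\theta'\in\R^l$ and $1\le l\le n$. A direct computation shows that $\Psi_0=\cI^{n/(n-1)}$ satisfies $\Psi_0''=-n\Psi_0^{(2-n)/n}$. So $\Psi_0$ is strictly concave, and $\Psi_0(v)<2\Psi_0(v/2)$. Equivalently, $2\cI(v/2)>2^{1/n}\cI(v)$. This settles the case $l=n$ of two caps and, by taking complements, the case $l=1$.

Let $2\le l\le n-1$, so that $n\ge3$. Here $\mathrm dv/\mathrm d\vartheta=p=C\sin^{l-1}\vartheta\cos^{n-l}\vartheta$. Regarding $p$ as a function of $v$, we find
\[
pp''+\frac{p'^2}{n-1}=-(n-1)-\frac{(l-1)(n-l)}{n-1}(\cot\vartheta+\tan\vartheta)^2\le-(n-1)\Lambda,
\]
where $\Lambda=1+4(n-2)/(n-1)^2$. Thus $\Psi=p^{n/(n-1)}$ satisfies $\Psi''\le-n\Lambda\Psi^{(2-n)/n}$. The function $\Psi_1=(\sqrt\Lambda\,\cI)^{n/(n-1)}$ satisfies this with equality, and both functions vanish at $v=0$ and $v=1$. At a negative minimum of $\Psi-\Psi_1$ we would have $(\Psi-\Psi_1)''<0$, which is impossible. So $p\ge\sqrt\Lambda\,\cI$. Finally, $\Lambda>1+\frac2n\ge2^{2/n}$ for $n\ge3$.
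\end{proof}

We now use the variable $y=e^t\theta\in\R^N$, with $r=|y|$. For a set $E$ of finite perimeter put
\[
V(E)=\frac{|E|}{|\Sn|},\qquad\Per_a(E)=\frac1{|\Sn|}\int_{\partial^*E}\sqrt{\nu_r^2+a^{-2}|\nu_\theta|^2}\dd\mathcal H^n,
\]
where $\nu_r$ and $\nu_\theta$ are the radial and tangential parts of the unit normal. Note that $\mathrm dV=e^{Nt}\dd t\dd\sigma$. The next proof uses cap symmetrization in a conical metric, a device also used in \cite{FLZ}.

\begin{lem}\label{iso}
Let $a^n\le2$, and let $E=-E$ be a bounded set of finite perimeter. Then $\Per_a(E)\ge(NV(E))^{n/N}$. If equality holds, $E$ is radial up to a null set.
\end{lem}
\begin{proof}
Let $E_r=\{\theta:r\theta\in E\}$ and $v(r)=\sigma(E_r)$. Push the measures $\nu_r\mathcal H^n/|\Sn|$ and $|\nu_\theta|\mathcal H^n/|\Sn|$ on $\partial^*E$ forward under $y\mapsto r$. By the divergence theorem and the coarea formula, the results are $-r^n\,\mathrm dv$ and $r^{n-1}p(E_r)\dd r$. The triangle inequality for vector measures gives
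\[
\Per_a(E)\ge\int_0^\infty\sqrt{r^{2n}v'^2+r^{2n-2}a^{-2}p(E_r)^2}\dd r+\int_0^\infty r^n\,|\mathrm d^sv|,
\]
where $\mathrm d^sv$ is the singular part of $\mathrm dv$.

By Lemma \ref{sphere}, $p(E_r)/a\ge\cI(v(r))$, with strict inequality when $0<v(r)<1$. If $p(E_r)/a$ is replaced by $\cI(v(r))$, the right side becomes $\Per_1(E^\#)$, where $E^\#$ is the spherical cap symmetrization of $E$; see \cite{CPS}. Since $V(E^\#)=V(E)$, the Euclidean isoperimetric inequality proves the claim. Equality forces $v(r)\in\{0,1\}$ for almost every $r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rigid}(i).}
Regard the even solution $u$ as a function of $y$. It is continuous, lies in $W^{1,N}_{loc}$, and tends to $-\infty$ at infinity. Let $\Omega_s=\{u>s\}$ and $M(s)=\int_{\Omega_s}e^u\dd V$. The test function $(u-s)_+$ and the coarea formula give
\[
\int_{\Omega_s}\frac{|Du|^N}{r^N}\dd V=\int_s^\infty M(\tau)\dd\tau,\qquad\int_{\Omega_s}\frac{|Du|}r\dd V=\int_s^\infty\Per_a(\Omega_\tau)\dd\tau .
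\]
Apply H\"older's inequality on $\{s<u\le s+h\}$ and let $h\to0$. For almost every $s$ we get
\[
e^s\Per_a(\Omega_s)^{N/n}\le-M(s)^{1/n}M'(s).
\]
The function $M$ is monotone and $M(-\infty)=\mu$. By Lemma \ref{iso},
\[
N\mu=N\int_\R e^sV(\Omega_s)\dd s\le\int_\R e^s\Per_a(\Omega_s)^{N/n}\dd s\le\frac nN\mu^{N/n}=N\mu .
\]
So equality holds in Lemma \ref{iso} for almost every $\Omega_s$, and $u$ is radial. \qed

\subsection{Small exponents}

\noindent{\bf Proof of Theorem \ref{rigid}(ii).}
Suppose that $u_j$ are non-radial solutions with $a_j>1$ and $a_j\to1$, and apply Proposition \ref{comp}. By \eqref{tail} we may pass to the limit in \eqref{KW}. In case (b) the limit measure is a single Dirac mass, which violates \eqref{KW}.

So $u_j\to u$ in $\cX$, where $u$ solves \eqref{eq} with $\al=0$ and $\int_{\R^N}|x|^{-2}x\,e^u\dd x=0$. By \cite{E1}, $u$ is a strictly decreasing function of $|x-x_0|$ for some $x_0$. If $x_0\ne0$, reflection in the hyperplane $x_0^\perp$ shows that $\int_{\R^N}|x|^{-2}(x\cdot x_0)e^u\dd x>0$. Hence $x_0=0$, and after a fixed translation in $t$ we have $u_j\to U$.

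Choose $T_j\in\mathcal O(N)$ with $u_j\circ T_j\ne u_j$, and apply Proposition \ref{lin} with $f_j=0$. By Lemma \ref{spec}(iii) with $a=1$, the limit is $w=g(t)\,\zeta\cdot\theta$ for some $\zeta\in\R^N\setminus\{0\}$. Both $u_j$ and $u_j\circ T_j$ satisfy \eqref{KW}, so
\[
\int e^{-t/a_j}(\zeta\cdot\theta)\,c_jw_j=0 .
\]
By \eqref{cj} and $N\ge3$, we have $e^{-t/a_j}\sqrt{c_j}\to e^{-t}\sqrt{\rho_0}$ in $L^2(\mathcal C)$. In the limit, $\int e^{-t}\rho_0\,g\,(\zeta\cdot\theta)^2=0$. This is impossible, because $g>0$. \qed

\end{document}
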